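\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\s{\sigma}
\def\BC{\mathbb C}\def\BP{\mathbb P}\def\BS{\mathbb S}
\def\BZ{\mathbb Z}\def\BQ{\mathbb Q}
\def\cO{\mathcal O}\def\cN{\mathcal N}
\def\fg{\mathfrak g}\def\fe{\mathfrak e}\def\fd{\mathfrak d}
\def\fn{\mathfrak n}\def\ft{\mathfrak t}\def\fsl{\mathfrak{sl}}
\def\FS{\mathfrak S}
\def\ww{\wedge}\def\ot{\otimes}\def\op{\oplus}
\def\La#1{\Lambda^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Higher secant varieties of Hermitian symmetric spaces]
{On higher secant varieties of compact Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many irreducible compact Hermitian symmetric spaces of
rank at least four, in their minimal homogeneous embeddings, we prove that
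every $r$-th secant variety with $r\geq 5$ either fills the ambient space or
is not normal. For the proper ones with $r\geq 7$, except possibly the last,
even the normalization fails to have rational singularities. For Grassmannians
of $3$-planes the same holds for all $r$ up to a bound asymptotic to the
generic rank. For all but finitely many Grassmannians and spinor varieties of
rank at least three, the third and fourth secant varieties already fail to be
projectively normal. The reason is that $E_8$ has no basic invariant of degree
six.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $N$ and let $X\subset\BP V$ be
a variety of dimension $n$. The {\it $r$-th secant variety} $\s_r(X)$ is the
closure of the union of the linear spaces spanned by $r$ points of $X$. We are
concerned with its singularities when $X$ is homogeneous, and especially when
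$X$ is a compact Hermitian symmetric space in its minimal homogeneous
embedding (a CHSS).

For a CHSS of rank two, all the secant varieties are normal with rational
singularities. Landsberg and Weyman \cite{LW} proved that $\s_2(X)$ has these
properties in rank three. The local structure of $\s_2(X)$ in any rank was
described for Segre products in \cite{MOZ} and for irreducible CHSS in
\cite{MM}. Much less is known for $r>2$. There are positive results for curves
of large degree \cite{ENP} and for the normalization of
$\s_4(\BP^3\times\BP^3\times\BP^3)$ \cite{JJ}, and Oeding \cite{Oe} collected
evidence that secant varieties of Segre products are arithmetically
Cohen--Macaulay. In the other direction, B\"urgisser and Ikenmeyer \cite{BI}
showed that orbit closures of unit tensors and of power sums, which are cones
over particular secant varieties, need not be normal.

Here we show that for irreducible CHSS the theorem of Landsberg and Weyman has
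essentially no analogue for higher secant varieties. The irreducible CHSS of
rank at least four are the Grassmannians $G(k,m)$ with $4\leq k\leq m/2$, the
spinor varieties $\BS_m=D_m/P_m$ with $m\geq 8$, and the Lagrangian
Grassmannians $LG(m)=C_m/P_m$ with $m\geq 4$. All but finitely many of them
satisfy
\begin{equation}\label{large}
N\geq 34(n+1)^3 .
\end{equation}

\begin{theorem}\label{mainthm}
Let $X\subset \BP V$ be an irreducible CHSS of rank at least four satisfying
\eqref{large}.
\begin{enumerate}
\item For every $r\geq 5$, either $\s_r(X)=\BP V$ or $\s_r(X)$ is not normal.
The second case occurs exactly when $r<N/(n+1)$.
\item For $7\leq r\leq N/(n+1)-1$, the normalization of $\s_r(X)$ does not
have rational singularities.
\end{enumerate}
\end{theorem}

By part (2), no desingularization of the cones over these varieties has an
acyclic structure sheaf. So the vanishing on which the method of \cite{LW}
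rests cannot hold for them.

We say that a homogeneous variety $X$ {\it contains} $X'$ if the marked Dynkin
diagram of $X'$ is a subdiagram of that of $X$, see \S\ref{subsect}. For
example $G(k,m)$ contains $G(k',m')$ when $k\geq k'$ and $m-k\geq m'-k'$.
Likewise $\BS_m$ contains $\BS_{m'}$, and $LG(m)$ contains $LG(m')$, when
$m\geq m'$.

\begin{theorem}\label{e8thm}
Let $X$ be a rational homogeneous variety containing $G(3,9)$ or $\BS_8$. Then
$\s_3(X)$ and $\s_4(X)$ are not projectively normal. If $X$ is a Grassmannian
containing $G(3,9)$, then $\s_3(X)$ is not arithmetically Cohen--Macaulay.
\end{theorem}

Theorem \ref{e8thm} is proved in \S\ref{ringsect}. Together the two theorems
give:

\begin{corollary}
For all but finitely many spinor varieties, and all but finitely many
Grassmannians $G(k,m)$ with $4\leq k\leq m-4$, no secant variety
$\s_r(X)\neq\BP V$ with $r\geq 3$ is projectively normal.
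\end{corollary}

If the largest values of $r$ are left out, neither \eqref{large} nor the
Hermitian symmetry is needed.

\begin{theorem}\label{genthm}
Let $X\subset\BP V$ be a rational homogeneous variety and let
$r\leq N/(n+1)-8(n+1)$.
\begin{enumerate}
\item If $X$ contains $G(3,11)$, $\BS_{10}$ or $LG(5)$, and $r\geq 5$, then
$\s_r(X)$ is not normal.
\item If $X$ contains $G(3,13)$, $\BS_{16}$ or $LG(8)$, and $r\geq 7$, then
the normalization of $\s_r(X)$ does not have rational singularities.
\end{enumerate}
\end{theorem}

For the rank three spaces $G(3,m)$ this covers $r\leq m^2/18-O(m)$, while the
generic rank is $m^2/18+O(m)$. We do not settle the last $O(m)$ values of $r$
for this series, nor the cases $r=3,4$ for $LG(m)$.

Theorems \ref{mainthm} and \ref{genthm} are reduced in \S\ref{methodsect} to
two propositions. The first supplies special configurations of five and of
seven points, built from an elliptic normal curve of degree ten. That elliptic
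normal curves produce multiple decompositions is an idea of Chiantini and
Ciliberto \cite{CC}. The two decompositions of a general point of $\s_5$ were
found for $(\BP^1)^5$ by Bocci and Chiantini \cite{BoC}, and for $G(3,10)$ by
Bernardi and Vanzo \cite{BV}. The second proposition says that general points
can be added to any small configuration without creating new dependencies
among the tangent spaces, until $V$ is filled. It starts from the stationarity
argument of {\AA}dlandsvik \cite{Ad} and of Blomenhofer and Casarotti
\cite{BC}. To reach the last values of $r$ we let the points collide in
threes; for collisions in the study of secant dimensions see \cite{GO}.

\subsection*{Notation}
We work over $\BC$. A rational homogeneous variety $X=G/P\subset\BP V$ is the
closed orbit of a connected semisimple group $G$ in the projective space of an
irreducible module. For $Z\subset\BP V$, the cone over $Z$ is $\hat Z\subset V$
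and its linear span is $\langle Z\rangle\subset V$. We call $Z$ projectively
normal if $\hat Z$ is normal. For a point $x$, a {\it lift} $\hat x$ is a
nonzero vector on the line $x$. The affine tangent space
$\hat T_x=\hat T_xX\subset V$ has dimension $n+1$. For a finite set
$D\subset X$ put
$$\Theta(D)=\sum_{x\in D}\hat T_xX .$$
A {\it relation} of $D$ is an element of the kernel of
$\bigoplus_{x\in D}\hat T_xX\to V$, and $D$ is {\it free} if it has no nonzero
relation. This map is the differential of the sum map
$s:\hat X^r\to\hat\s_r(X)$ at any lifts of the $r$ points of $D$. An elliptic
normal curve of degree $e$ spans a $\BP^{e-1}$, and any $e-1$ of its points
are linearly independent.

\section{Method of proof}\label{methodsect}

\subsection{Two criteria}
Let $U_r\subset\hat X^r/\FS_r$ be the smooth open set parametrizing lifts of
$r$ distinct points. We also write $s$ for the sum map on $U_r$.

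\begin{proposition}\label{criteria}\
\begin{enumerate}
\item Let $D,D'\subset X$ be free sets of $r$ points with
$\Theta(D)\neq\Theta(D')$. If they have lifts with the same sum, then
$\s_r(X)$ is not normal.
\item Suppose that $s:U_r\to\hat\s_r(X)$ is birational, and that its fiber
over some $p\neq 0$ has an irreducible component $F$ which is a curve of
positive geometric genus. Then the normalization of $\s_r(X)$ does not have
rational singularities.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases it suffices to prove the assertion for
$\hat\s_r(X)\setminus\{0\}$.

(1) The common sum $p$ is nonzero since $D$ is free. The map $s$ is an
immersion at both tuples of lifts. So $\hat\s_r(X)$, which has dimension
$r(n+1)$, contains two smooth germs of that dimension at $p$ with different
tangent spaces. But a normal variety is analytically irreducible at each
point.

(2) Let $Y$ be the normalization of $\hat\s_r(X)$. Extend $U_r\to Y$ to a
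proper birational map $\pi:\tilde Y\to Y$, where $\tilde Y$ is smooth and
contains $U_r$ as an open set. The closure $\bar F$ is a component of a fiber
$\Phi$ of $\pi$, and it meets the other components in a finite set. By
Mayer--Vietoris, $H^1(\Phi,\BZ)$ surjects onto $H^1(\bar F,\BZ)\neq 0$. Since
$\pi_*\cO_{\tilde Y}=\cO_Y$, the exponential sequence gives an injection
$R^1\pi_*\BZ\to R^1\pi_*\cO_{\tilde Y}$ of sheaves in the analytic topology.
So $R^1\pi_*\cO_{\tilde Y}$ is nonzero at a point over $p$.
\end{proof}

For the birationality in (2) we use the following.

\begin{theorem}[Massarenti--Mella \cite{MaMe}]\label{identthm}
Let $X\subset\BP V$ be irreducible and nondegenerate, with generically finite
Gauss map. If $\dim\hat\s_{r+1}(X)=(r+1)(n+1)$, then a general point of
$\s_r(X)$ lies in the span of a unique set of $r$ points of $X$.
\end{theorem}

The hypothesis on the Gauss map holds for every smooth nonlinear $X$.

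\subsection{Subdiagrams}\label{subsect}
Let $\lambda$ be the highest weight of $V$ and let $S$ be a set of simple
roots. Grade $\fg$ by giving degree $0$ to the roots in $S$ and degree $1$ to
the other simple roots. Correspondingly $V=\bigoplus_{j\geq 0}V^{(j)}$, where
$\fg_i$ maps $V^{(j)}$ to $V^{(j-i)}$. The space $V'=V^{(0)}$ is the
irreducible module with highest weight $\lambda|_S$ for the semisimple
subgroup $G'$ with diagram $S$. Its closed orbit is $X'=X\cap\BP V'$. This is
what is meant by saying that $X$ contains $X'$.

The projection $\pi:V\to V'$ is a limit of rescaled elements of a
one-parameter subgroup of $G$, so it maps $\hat X$ onto $\hat X'$. For
$x\in X'$ the space $\hat T_xX$ is graded, and its degree zero part is
$\hat T_xX'$.

\begin{lemma}\label{sublem}
Suppose that $X$ contains $X'$.
\begin{enumerate}
\item If $\hat\s_r(X)$ is normal, then so is $\hat\s_r(X')$.
\item Let $D\subset X'$ be a linearly independent set whose space of relations
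in $X'$ has dimension at most one. Then $D$ has no further relations in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\pi$ retracts $\hat\s_r(X)$ onto $\hat\s_r(X')$, and an algebra
retract of a normal domain is normal.

(2) Let $x\in X'$ and let $\tau\in\hat T_xX$ be nonzero of degree $j>0$. We
claim that $\hat x\in\fg_j\tau$. Acting by $G'$, we may take $\hat x$ to be a
highest weight vector. Write $\tau=\sum c_\beta Y_{-\beta}\hat x$, where the
$Y$'s are root vectors and $\beta$ runs over the roots of degree $j$ with
$\langle\lambda,\beta^\vee\rangle>0$. If $\beta$ has maximal height among the
roots with $c_\beta\neq 0$, then $Y_\beta\tau$ is a nonzero multiple of
$\hat x$. This proves the claim.

Now suppose $(\tau_x)_{x\in D}$ is a nonzero relation of degree $j>0$. Each
$Z\in\fg_j$ annihilates $V'$, so it preserves each $\hat T_xX$, and
$(Z\tau_x)$ is a relation in $X'$. By the claim some such relation $(\rho_x)$
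is nonzero, and by hypothesis all of them are multiples of it. If
$\rho_x\neq 0$ then $\tau_x\neq 0$, and the claim gives
$\rho_x\in\BC\hat x$. This contradicts the linear independence of $D$.
\end{proof}

\subsection{The criteria apply in our case}

\begin{proposition}\label{curveprop}\
\begin{enumerate}
\item Let $X$ be $G(3,11)$, $\BS_{10}$ or $LG(5)$. There is an elliptic normal
curve $C\subset X$ of degree ten such that, for general
$x_1,\dots,x_5,y\in C$, the set $D=\{x_1,\dots,x_5\}$ is free and
$\hat T_yX\not\subset\Theta(D)$.
\item Let $X$ be $G(3,13)$, $\BS_{16}$ or $LG(8)$. There are an elliptic
normal curve $C\subset X$ of degree ten, distinct points
$x_1,\dots,x_5,y\in C$, a twisted cubic $\Gamma\subset X$ through $y$ with
$\langle C\rangle\cap\langle\Gamma\rangle=\BC\hat y$, and distinct points
$x_6,x_7\in\Gamma\setminus\{y\}$, such that the space of relations of
$\{x_1,\dots,x_7\}$ has dimension at most one.
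\end{enumerate}
\end{proposition}

Proposition \ref{curveprop} is proved in \S\ref{g3sect} and \S\ref{spinsect}.

\begin{proposition}\label{addprop}
Let $X\subset\BP V$ be a rational homogeneous variety. Let $L\subset V$ be any
subspace, of dimension $\ell$, and let $Z\subset X$ be a general set of $j$
points.
\begin{enumerate}
\item If $j+\ell+n/2\leq N/(n+1)$, then $\dim(L+\Theta(Z))=\ell+j(n+1)$.
\item If $X$ is as in Theorem \ref{mainthm} and $\ell\leq 7(n+1)$, then
$$\dim(L+\Theta(Z))=\min\{N,\ \ell+j(n+1)\}\quad\text{for every }j.$$
\end{enumerate}
\end{proposition}

Proposition \ref{addprop} is proved in \S\ref{addsect}.

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{genthm}]
A variety as in Theorem \ref{mainthm} contains $G(3,13)$, $\BS_{16}$ or
$LG(8)$. Otherwise $N$ would be at most $\binom{18}{9}$, $2^{14}$, $1430$ in
the three series, while $n$ is at least $16$, $28$, $10$ respectively, and
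\eqref{large} would fail. Also, Proposition \ref{addprop}(2) with $L=0$ shows
that $\s_r(X)\neq\BP V$ exactly when $r(n+1)<N$. Below we use part (2) of
Proposition \ref{addprop} for Theorem \ref{mainthm}, and part (1) for Theorem
\ref{genthm}.

(1) Take $C\subset X'\subset X$ as in Proposition \ref{curveprop}(1). By Lemma
\ref{sublem}(2) and projection to $V'$, it has the same properties in $X$.
Split a general hyperplane section of $C$ into two sets $D,D'$ of five points.
The ten points satisfy one linear dependency, and all its coefficients are
nonzero. So $D$ and $D'$ have lifts with the same sum. Any nine of the ten
points are general on $C$. Hence $D$ and $D'$ are free, and there is a vector
$w\in\Theta(D')\setminus\Theta(D)$.

Let $Z$ be a general set of $r-5$ points. Since $r(n+1)+1\leq N$, we may apply
Proposition \ref{addprop} to $L=\Theta(D)+\BC w$ and to $L=\Theta(D')$ and
obtain direct sums. Thus $D\cup Z$ and $D'\cup Z$ are free and
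$w\notin\Theta(D\cup Z)$. Proposition \ref{criteria}(1) applies.

(2) Take the data of Proposition \ref{curveprop}(2) in $X'\subset X$ and
choose lifts of $x_1,\dots,x_7$. The sum map sends the $14$-dimensional
variety $\hat C^5\times\hat\Gamma^2$ to the $13$-dimensional space
$\langle C\rangle+\langle\Gamma\rangle$. So its fiber through our lifts has
positive dimension there. The tangent space to the fiber consists of
relations. Hence the fiber is locally a smooth curve $F$, and the space of
relations is spanned by a tangent vector $(\rho_1,\dots,\rho_7)$ of $F$.

We have $\rho_i\notin\BC\hat x_i$ for some $i\leq 5$. Otherwise
$\rho_1+\dots+\rho_5$ would lie in
$\langle x_1,\dots,x_5\rangle\cap\BC\hat y=0$. Then
$\rho_1=\dots=\rho_5=0$, and $\rho_6=\rho_7=0$ because two tangent lines to
$\Gamma$ are disjoint. In particular the seven points are linearly
independent, and by Lemma \ref{sublem}(2) they have no further relations in
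$X$.

Consider the Abel map $F\to\mathrm{Pic}^5(C)$ given by the first five points.
Trivialize the tangent bundle of $C$. The derivative of the Abel map along
$(\rho_i)$ is $b_1+\dots+b_5$, where $b_i$ is the tangent vector to $C$
determined by $\rho_i$ and $\hat x_i$. The $b_i$ are not all zero. Replacing
$\hat x_i$ by $c_i\hat x_i$ leaves the relation unchanged and replaces $b_i$
by $b_i/c_i$. So we may choose the lifts so that the Abel map is not constant
on $F$.

Now add lifts of a general set $Z$ of $r-7$ points. By Proposition
\ref{addprop} with $L=\Theta(\{x_1,\dots,x_7\})$, the space of relations is
still one-dimensional. So the sum $p$ of the $r$ lifts is nonzero, and the
image of $F$ is dense in a component of the fiber of $U_r$ over $p$. The Abel
map factors through this image near our point, since exactly five of the $r$
points lie on $C$. Hence the component has positive geometric genus.

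Finally, Proposition \ref{addprop} with $L=0$ and $j=r+1$ gives
$\dim\hat\s_{r+1}(X)=(r+1)(n+1)$. By Theorem \ref{identthm}, $s$ is birational
on $U_r$, and Proposition \ref{criteria}(2) applies.
\end{proof}

\section{Proof of Proposition \ref{addprop}}\label{addsect}

\subsection{Invariant families of subspaces}
The first half of the following proof is the argument of \cite{Ad,BC}.

\begin{lemma}\label{statlem}
Let $L\subset V$ have dimension $\ell$. Let $A_1,\dots,A_j$ be general members
of an irreducible $G$-stable family of $d$-dimensional subspaces of $V$.
\begin{enumerate}
\item If $jd\geq N+\binom d2$, then $A_1+\dots+A_j=V$.
\item If $(j+\ell)d\leq N-\binom d2$, then the sum $L+A_1+\dots+A_j$ is
direct.
\end{enumerate}
\end{lemma}

\begin{proof}
For general members put $f_i=\dim(A_1+\dots+A_i)$ and
$e_i=\dim A_0\cap(A_1+\dots+A_i)$. Then $e_i\leq e_{i+1}\leq d$ and
$f_{i+1}=f_i+d-e_i$.

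Suppose $0<e_i=e_{i+1}$. Then $A_0\cap(A_1+\dots+A_i)$ does not change when
one summand is replaced by another general member. Replacing the summands one
after the other, we find a fixed nonzero vector that lies in the sum of $i$
general members. The vectors with this property form a $G$-submodule, so
$f_i=N$.

Thus, once positive, the $e_i$ increase strictly until $f_i=N$, and they are
less than $d$ before that. If $f_j<N$ we get
$jd-f_j=\sum_{i<j}e_i\leq\binom d2$, which proves (1). If $i$ is the first
index with $e_i>0$ we get $N=id+\sum_{l\geq i}(d-e_l)\leq id+\binom d2$. This
proves (2) for $L=0$.

For arbitrary $L$, take $j+\ell$ general members. Their sum is direct. If it
contains a nonzero vector of $L$, discard a summand in which that vector has a
nonzero component. This lowers the dimension of the intersection with $L$.
After at most $\ell$ steps we have at least $j$ members whose sum with $L$ is
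direct, and directness is an open condition.
\end{proof}

Lemma \ref{statlem}(2), applied to the family of tangent spaces, is
Proposition \ref{addprop}(1).

\subsection{Three colliding points}\label{algsect}
Let $X$ be a CHSS. Then $V$ is generated from a highest weight vector by the
abelian nilradical $\fn$ of the opposite parabolic. So $V=\bigoplus V_j$ is a
commutative graded algebra with $V_0=\BC$, generated by $V_1=\fn$. The points
$[e^a]$, $a\in V_1$, form a dense open subset of $X$, and
$\hat T_{[e^a]}=e^a(V_0\op V_1)$. Explicitly:
$$
\begin{array}{c|c|c}
X & V_1 & V\\ \hline
G(k,m) & \BC^k\ot\BC^{m-k} & \bigoplus_j\La j\BC^k\ot\La j\BC^{m-k}\\
\BS_m & \La 2\BC^m & \La{even}\BC^m\\
LG(m) & S^2\BC^m & \text{a subalgebra of }\bigoplus_j\La j\BC^m\ot\La j\BC^m
\end{array}
$$
The product is the wedge product in each factor.

\begin{lemma}\label{planelem}
Let $X$ be as in Theorem \ref{mainthm} and let $U\subset V_1$ be a general
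two-dimensional subspace. Then $\dim UV_1=2n-1$ and $\dim U^3=4$.
\end{lemma}

\begin{proof}
These are the largest possible values, so one example $U=\langle u,v\rangle$
suffices. We must show that $u^3,u^2v,uv^2,v^3$ are independent, and that
$ua+vb=0$ with $a,b\in V_1$ implies $(a,b)\in\BC(v,-u)$.

Let $X=G(k,m)$. Let $e_1,\dots,e_k$ be a basis of $\BC^k$, and let
$F_i=\langle f_i,g_i\rangle$, $i=1,2,3$, be independent planes in
$\BC^{m-k}$. Take $u=\sum_{i\leq 3}e_i\ot f_i$ and
$v=\sum_{i\leq 3}e_i\ot g_i$. The four cubes are nonzero and have different
degrees in the $f_i$. Write $a=\sum e_j\ot a_j$ and $b=\sum e_j\ot b_j$. Then
$ua+vb=0$ gives
\begin{align*}
f_i\ww a_j+g_i\ww b_j&=0 &&(i\leq 3<j),\\
f_i\ww a_j+g_i\ww b_j&=f_j\ww a_i+g_j\ww b_i &&(i,j\leq 3,\ i\neq j).
\end{align*}
For $j>3$, Cartan's lemma puts $a_j$ and $b_j$ in every $F_i$, so they vanish.
For $j\leq 3$, Cartan's lemma modulo $F_j$ puts them in $F_i+F_j$ for both
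$i\neq j$, hence in $F_j$. Write $a_j=\alpha_jf_j+\beta_jg_j$ and
$b_j=\gamma_jf_j+\delta_jg_j$. The equations become $\alpha_i=-\alpha_j$,
$\delta_i=-\delta_j$ and $\gamma_i=-\beta_j$ for all $i\neq j$. So
$(a,b)=\beta_1(v,-u)$.

Let $X=\BS_m$ or $LG(m)$. Write $\BC^m=W_1\op W_2\op W_3$, where $W_1,W_2$
have dimension $6$ for $\BS_m$ and dimension $3$ for $LG(m)$. Take $u,v$ to be
nondegenerate skew, respectively symmetric, tensors on $W_1,W_2$. Bigrade $V$
by the degrees in $W_1$ and $W_2$. The four cubes are nonzero and have
different bidegrees. Multiplication by $u$, and by $v$, is injective on $V_1$.
For $\BS_m$ this is the Lefschetz property of a symplectic form on $\BC^6$,
and for $LG(m)$ it is the calculation above with $b=0$. The only bidegree that
$uV_1$ and $vV_1$ have in common is $(2,2)$. So if $ua+vb=0$, then $a$ is a
tensor on $W_2$, $b$ is a tensor on $W_1$, and $u\ot a+b\ot v=0$. The
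conclusion follows.
\end{proof}

For such a $U$ put
$$A=V_0\op V_1\op UV_1,\qquad B=A\op U^3 .$$
These spaces have dimensions $3n$ and $3n+4$.

\begin{lemma}\label{limitlem}
A general hyperplane $H$ of $B$ containing $A$ is a limit of sums of three
tangent spaces of $X$.
\end{lemma}

\begin{proof}
The plane $\BP(H/A)\subset\BP S^3U$ meets the twisted cubic in three distinct
points. So $H=A\op\langle u^3,v^3,(u-v)^3\rangle$ for some basis $u,v$ of $U$.
Consider the sum of the tangent spaces at $[1]$, $[e^{tu}]$, $[e^{tv}]$. It
contains $V_0\op V_1$. For $w\in V_1$ it also contains the following vectors,
written modulo $V_0\op V_1$:
\begin{gather*}
e^{tu}w\equiv t\,uw+O(t^2),\qquad e^{tv}w\equiv t\,vw+O(t^2),\\
e^{tu}(2-tu)\equiv-\tfrac16t^3u^3+O(t^4),\qquad
e^{tv}(2-tv)\equiv-\tfrac16t^3v^3+O(t^4),\\
e^{tu}v-e^{tv}u\equiv\tfrac12t^2(u^2v-uv^2)+O(t^3).
\end{gather*}
So its limit as $t\to 0$ contains $H$. Since $\dim H=3(n+1)$, the limit equals
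$H$.
\end{proof}

\subsection{Proof of Proposition \ref{addprop}(2)}
Directness passes to smaller $j$, and the property of filling $V$ passes to
larger $j$. So we may assume $|\ell+j(n+1)-N|\leq n$. By part (1) we may
absorb up to two of the tangent spaces into $L$. Thus we may assume
$$j=3b,\qquad \ell\leq 9(n+1),\qquad |\ell+3b(n+1)-N|\leq n .$$
Then \eqref{large} gives $b\geq 11(n+1)^2$.

For $i=1,\dots,b$, choose a general $g_i\in G$, a general plane
$U_i\subset V_1$, and three general vectors $w_{i1},w_{i2},w_{i3}\in g_iU_i^3$.
Let $A_i\subset B_i$ be the translates by $g_i$ of the spaces attached to
$U_i$. Put $H_i=A_i+\langle w_{i1},w_{i2},w_{i3}\rangle$ and
$$\Sigma=L+H_1+\dots+H_b .$$
By Lemma \ref{limitlem} and semicontinuity,
$\dim(L+\Theta(Z))\geq\dim\Sigma$. It is therefore enough to show that either
the sum defining $\Sigma$ is direct or $\Sigma=V$. We have
\begin{gather*}
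N-3nb\ \geq\ 3b-n\ \geq\ 3n\ell+\tbinom{3n}{2},\\
(3n+4)b-N\ \geq\ b-n-\ell\ \geq\ \tbinom{3n+4}{2}.
\end{gather*}
By Lemma \ref{statlem}, the sum $L+\sum A_i$ is direct and $\sum B_i=V$.

Suppose the sum defining $\Sigma$ is not direct. Then some $w_{i\alpha}$ lies
in the span of $L+\sum A_l$ and the other $3b-1$ vectors. This span does not
depend on $w_{i\alpha}$, which is general in $g_iU_i^3$. Hence it contains all
of $g_iU_i^3$, and $B_i\subset\Sigma$. Permuting the indices takes general
choices to general choices, so $B_i\subset\Sigma$ for every $i$. Thus
$\Sigma=V$. \qed

\section{Case of $X=G(3,W)$}\label{g3sect}

In this section and the next we prove Proposition \ref{curveprop}. Both cases
begin in the same way. Let $Y$ be $G(3,10)$ or $(\BP^1)^5$. A general set of
five points of $Y$ is free, that is, $\s_5(Y)$ has the expected dimension; see
\cite{AOP} and \cite{CGG} respectively. Let $C\subset Y$ be a smooth curve
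with normal bundle $\cN$, and suppose that
\begin{equation}\label{interp}
H^1(C,\cN(-D))=0\quad\text{for some set $D\subset C$ of five points.}
\end{equation}
Then the Hilbert scheme is smooth at $C$, and the deformations of $(C,D)$
dominate $Y^5$. So on a general small deformation of $C$, five general points
are free in $Y$.

We use two results of Butler \cite{Bu}, stated for an elliptic curve $C$. Let
$E,F$ be semistable bundles on $C$ of slope greater than $2$. Then the bundle
$M_E=\ker(H^0(E)\ot\cO\to E)$ is semistable, and the map
$H^0(E)\ot H^0(F)\to H^0(E\ot F)$ is surjective.

Let $E$ be a stable bundle of rank $3$ and degree $10$ on $C$. Put
$W=H^0(E)^*$ and $S_x=E_x^*\subset W$. By Butler's theorem the maps
\begin{equation}\label{surj}
\La 2W^*\to H^0(\La 2E)\simeq\BC^{20},\qquad
\La 3W^*\to H^0(\La 3E)\simeq\BC^{10}
\end{equation}
are surjective. So $x\mapsto S_x$ embeds $C$ in $G(3,W)=G(3,10)$ as an
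elliptic normal curve of degree ten. Its small deformations are of the same
form.

\begin{lemma}
This curve satisfies \eqref{interp}.
\end{lemma}

\begin{proof}
The tangent bundle of $G(3,W)$ restricts to $E\ot M_E^*$, which is semistable
of rank $21$ and degree $100$. Its quotient $\cN$ has rank $20$ and degree
$100$. By \cite{At}, $E$ is determined by its determinant, so it is invariant
under translation by the $10$-torsion points of $C$. Hence so is $\cN$.

Suppose $\cN$ is not semistable. Its Harder--Narasimhan quotient of least
slope is also invariant under these translations, so its degree is a multiple
of ten. Let the degree be $10a$ and the rank be $b$. Then
$100/21\leq 10a/b<5$, that is, $1\leq b-2a\leq a/10$. This forces $b\geq 21$,
which is impossible.

So $\cN$ is semistable of slope $5$. By \cite{At} it is an iterated extension
of line bundles of degree five, and \eqref{interp} holds for general $D$.
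\end{proof}

From now on we assume that a general $D=\{x_1,\dots,x_5\}\subset C$ is free in
$G(3,W)$. Let $y\in C$ be a further general point. Put
$\Xi=\sum_i\La 2S_{x_i}\subset\La 2W$.

\begin{lemma}\label{xilem}
The space $\Xi\cap(S_y\ww W)$ is spanned by one vector $\alpha$, and
$\alpha\notin\La 2S_y$.
\end{lemma}

\begin{proof}
The bundle $\La 2E$ is stable of rank $3$ and degree $20$. The annihilator of
$\Xi$ is the preimage under \eqref{surj} of the five-dimensional space
$H^0(\La 2E(-D))$. The annihilator of $S_y\ww W$ is $\La 2H^0(E(-y))$. As
$E(-y)$ has slope $7/3$, this maps onto the $14$-dimensional space
$H^0(\La 2E(-2y))$. The two spaces of sections meet in
$H^0(\La 2E(-D-2y))=0$. So the sum of the annihilators has codimension one.
Finally $H^1(\La 2E(-D-y))=0$, which shows that $\Xi\cap\La 2S_y=0$.
\end{proof}

Regard $C$ as a curve in $X=G(3,W\op W')$. For $x\in C$,
$$\hat T_xX=\hat T_xG(3,W)\op(\La 2S_x\ww W').$$
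The set $D$ is free in $X$ by Lemma \ref{sublem}. If $W'\neq 0$, then
$\hat T_yX\not\subset\Theta(D)$ by Lemma \ref{xilem}. This proves Proposition
\ref{curveprop}(1) for $G(3,11)$.

For part (2), let $e_1,e_2,e_3$ be a basis of $S_y$, let $W'$ have basis
$f_1,f_2,f_3$, and write $W=S_y\op W''$. Let $\Gamma$ be the twisted cubic
$$t\mapsto[(e_1+tf_1)\ww(e_2+tf_2)\ww(e_3+tf_3)],$$
and let $x_6,x_7$ be its points $t=1,\infty$. The sum of their tangent spaces
is direct, and equals
$$\La 3(S_y\op W')\ \op\ (\La 2S_{x_6}\op\La 2W')\ww W''.$$
It remains to show that this space meets $\Theta(D)$ only in multiples of
$\hat y$. An element $z$ of the intersection has no terms of degree two or
three in $W'$. So
$$z=c\hat y+\sum_j\beta_j\ww f_j
+\sum_{i<j}(e_i\ww e_j+e_i\ww f_j+f_i\ww e_j)\ww w_{ij},$$
with $\beta_j\in\La 2S_y$ and $w_{ij}\in W''$. Extend $w_{ij}$ to a
skew-symmetric array. The coefficient of $f_j$ in $z$ must lie in $\Xi$, so by
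Lemma \ref{xilem}
$$\beta_j-\sum_ie_i\ww w_{ij}=c_j\alpha\quad\text{for some }c_j\in\BC.$$
Modulo $\La 2S_y$ write $\alpha=\sum e_i\ww\alpha_i$, where the
$\alpha_i\in W''$ are not all zero. Then $w_{ij}=-c_j\alpha_i$, and
skew-symmetry gives $c_j\alpha_i+c_i\alpha_j=0$ for all $i,j$. Choose $i$ with
$\alpha_i\neq 0$. Taking $j=i$ gives $c_i=0$, and then all $c_j=0$. Hence
$z=c\hat y$, as required.

\section{Case of $X=\BS_{2k}$ and $X=LG(k)$}\label{spinsect}

We use the algebra structure of \S\ref{algsect}. For $\BS_{2k}$, write
$\BC^{2k}$ as a sum of planes $P_1,\dots,P_k$. Let $z_i$ span $\La 2P_i$ and
put $\fn_{ij}=P_i\ww P_j$. For $LG(k)$, put $z_i=e_i\ot e_i$ and
$\fn_{ij}=\BC(e_i\ot e_j+e_j\ot e_i)$. In both cases
$$V_1=\langle z_1,\dots,z_k\rangle\op\bigoplus_{i<j}\fn_{ij},\qquad
z_i^2=0,\qquad z_i\fn_{ij}=z_j\fn_{ij}=0 .$$
The points $[\prod(1+t_iz_i)]$ are dense in a Segre variety
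$Y=(\BP^1)^k\subset X$. Let $V_{ij}\simeq(\BC^2)^{\ot(k-2)}$ be the subalgebra
generated by the $z_l$ with $l\neq i,j$. Let $p_{ij}:Y\to\BP V_{ij}$ be the
map that forgets the factors $i$ and $j$. Then $V$ contains the direct sum of
$\langle Y\rangle$ and the spaces $\fn_{ij}\ot V_{ij}$, and for $x\in Y$
\begin{equation}\label{polydisc}
\hat T_xX=\hat T_xY\op\bigoplus_{i<j}\fn_{ij}\ot p_{ij}(x).
\end{equation}
This follows from $\hat T_{[e^a]}=e^a(V_0\op V_1)$ on a dense set, and by
continuity everywhere. So a finite subset of $Y$ has the same relations in $X$
as in $Y$, provided the images of its points under each $p_{ij}$ are linearly
independent.

Let $\xi_1,\dots,\xi_5$ be pairwise nonisomorphic line bundles of degree two
on an elliptic curve $C$. By the base point free pencil trick, the map
$\bigotimes_{j\in J}H^0(\xi_j)\to H^0(\bigotimes_{j\in J}\xi_j)$ is surjective
for every $J$. So the five pencils embed $C$ in $(\BP^1)^5$ as an elliptic
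normal curve of degree ten. Its projections to three or four factors are
elliptic normal curves of degree six or eight. Again, small deformations are
of the same form.

\begin{lemma}[compare \cite{BoC}]
For general $\xi_j$, this curve satisfies \eqref{interp}.
\end{lemma}

\begin{proof}
Fix $D$. By Serre duality, $H^1(\cN(-D))^*$ is the kernel of
$$\bigoplus_{j=1}^5H^0(\xi_j^{-2}(D))\to H^0(\cO(D)).$$
Each summand is a line. Its image is the point of $|D|$ given by the unique
divisor containing the ramification divisor of $|\xi_j|$. As $\xi_j$ varies,
these points form an irreducible subset of $|D|$ that is stable under
translation by $5$-torsion points. The theta group acts irreducibly on
$H^0(\cO(D))$, so this subset spans $|D|=\BP^4$. Five general points of it are
therefore independent.
\end{proof}

So we may assume that a general $D=\{x_1,\dots,x_5\}\subset C$ is free in
$(\BP^1)^5$. Let $y\in C$ be a further general point. Six general points of an
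elliptic normal sextic are independent. So \eqref{polydisc} with $k=5$ shows
that $D$ is free in $X$ and that $\hat T_yX\not\subset\Theta(D)$. This proves
Proposition \ref{curveprop}(1) for $\BS_{10}$ and $LG(5)$.

For part (2) take $k=8$ and write $Y=(\BP^1)^5\times(\BP^1)^3$. Let $\Delta$
be the small diagonal of $(\BP^1)^3$, a twisted cubic, and let
$o,u,v\in\Delta$ be distinct. We use the curves $C\times\{o\}$ and
$\{y\}\times\Delta$, whose spans meet in the point $(y,o)$, and the seven
points $(x_i,o)$, $(y,u)$, $(y,v)$.

Their images under each $p_{ij}$ are independent. Indeed, if $i\leq 5$, the
images of $o,u,v$ are independent and so are those of $x_1,\dots,x_5$. If
$i>5$, then $x_1,\dots,x_5,y$ are independent and so are the images of $u,v$.
It is therefore enough to count relations in $Y$.

In $(\BC^2)^{\ot 3}$ the sum $\hat T_o+\BC\hat u+\BC\hat v$ is direct, and
$\hat T_u\op\hat T_v=(\BC^2)^{\ot 3}$. Fix complements to $\hat o$ in
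$\hat T_o$ and to $\hat y$ in $\hat T_y(\BP^1)^5$. Since $D$ is free, a
relation is the same as an equation
$$\theta\ot\hat o+\sum_{i=1}^5\hat x_i\ot\tau_i+a\ot\hat u+b\ot\hat v
+\hat y\ot w=0 .$$
Here $\theta\in\sum\hat T_{x_i}(\BP^1)^5$, the $\tau_i$ lie in the first
complement, $a$ and $b$ lie in the second, and $w\in(\BC^2)^{\ot 3}$. Reduce
the first factor modulo $\hat y$. We get $\tau_i=0$, $a=b=0$ and
$\theta=c\hat y$ for some $c$. Then $w=-c\hat o$. So the space of relations
has dimension at most one. This completes the proof of Proposition
\ref{curveprop}.

\section{The coordinate rings of $\s_3(X)$ and $\s_4(X)$}\label{ringsect}

We now prove Theorem \ref{e8thm}. We exhibit an invariant that lies in the
normalization of the coordinate ring but not in the ring itself. Missing
invariants were used in this way for subvarieties of Lie algebras by
Richardson \cite{Ri} and Broer \cite{Br}, and for orbit closures of tensors in
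\cite{BI}.

By Lemma \ref{sublem}(1), for the first assertion of the theorem we may take
$X=G(3,9)$ or $X=\BS_8$. Then $V$ is the degree one part of one of the
gradings
$$\fe_8=\fsl_9\op\La 3\BC^9\op\La 6\BC^9,\qquad
\fe_8=\mathfrak{so}_{16}\op\BC^{128},$$
by $\BZ/3$ and $\BZ/2$ respectively. A highest weight vector of $V$ is a root
vector. So $\hat X\setminus\{0\}$ lies in the minimal nilpotent orbit
$O\subset\fe_8$, which has dimension $58$. The ring $\BC[V]^G$ is generated in
degrees $12,18,24,30$ in the first case \cite{VE}, and in degrees
$2,8,12,14,18,20,24,30$ in the second \cite{KR}. So in both cases,
\begin{equation}\label{nosextic}
\text{every invariant of degree six vanishes where }
\mathrm{tr}(\mathrm{ad}\,T)^2=0 .
\end{equation}
Let $\chi_T(t)$ be the characteristic polynomial of $\mathrm{ad}\,T$ on
$\fe_8$, and let $\zeta$ be a primitive cube root of unity.

\begin{lemma}\label{t0lem}
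There is $T_0\in\hat\s_3(X)$ that lies in a subalgebra $\fsl_3\subset\fe_8$
generated by root vectors and has eigenvalues $1,\zeta,\zeta^2$ as a
$3\times 3$ matrix.
\end{lemma}

\begin{proof}
For $G(3,9)$ take a multiple of
$e_1\ww e_2\ww e_3+e_4\ww e_5\ww e_6+e_7\ww e_8\ww e_9$. The three summands
are root vectors whose roots add up to zero. In the $\fsl_3$ that they
generate they are multiples of the matrix units $E_{12},E_{23},E_{31}$.

For $\BS_8$ the grading is given by a Chevalley involution. It acts on a root
subalgebra $\fsl_3$ as minus the transpose, so $V$ contains the traceless
symmetric $3\times 3$ matrices. Those of rank one lie in $O\cap V$. The
$G$-orbit of an element of $V$ has half the dimension of its adjoint orbit
\cite{KR}. So each $G$-orbit in $O\cap V$ is a cone of dimension
$29=\dim\hat X$. Its closure contains $\hat X$, hence
$O\cap V\subset\hat X$. The traceless symmetric matrices of rank one form the
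cone over a rational normal quartic, whose third secant variety fills its
span. So we may take $T_0=\mathrm{diag}(1,\zeta,\zeta^2)$.
\end{proof}

As an $\fsl_3$-module,
$\fe_8=\fsl_3\op\BC^{78}\op(\BC^3\op\BC^{3*})^{\op 27}$. So the nonzero
eigenvalues of $\mathrm{ad}\,T_0$ are
\begin{equation}\label{eigen}
\epsilon\ \text{ with multiplicity }27,\qquad
\sqrt{-3}\,\epsilon\ \text{ with multiplicity }1,\qquad\text{where }
\epsilon^6=1.
\end{equation}
In particular $\mathrm{tr}(\mathrm{ad}\,T_0)^2=0$.

Let $\fd=\mathfrak{so}_8\subset\fe_8$ be given by the subdiagram $D_4$, and
let $\ft\subset\fd$ be a Cartan subalgebra. As a $\fd$-module, $\fe_8$ is the
sum of $\fd$, a trivial module of dimension $28$, and eight copies of each of
the three irreducible modules of dimension eight. So for $h\in\ft$,
$$\chi_h(t)=t^{32}\prod_\alpha(t-\alpha(h))\prod_\beta(t-\beta(h))^8 .$$
Here $\alpha$ runs over the $24$ roots of $\fd$, and $\beta$ over the $24$
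weights of the three eight-dimensional modules.

\begin{lemma}\label{d4lem}
For every $T\in\hat\s_4(X)$ there is $h\in\ft$ with $\chi_T=\chi_h$.
\end{lemma}

\begin{proof}
The normalizer of $\fd$ has dimension $56$, so its conjugates form a family of
dimension $192$. The minimal nilpotent orbit of $\fd$ has dimension $10$ and
lies in $O$. Four general elements of it generate $\fd$ \cite{CSUW}. So the
variety of conjugates of $\fd$ with four such elements maps generically
injectively to $O^4$. Both have dimension $232$, so the map is dominant. Thus
$\hat\s_4(X)$ lies in the closure of the union of the conjugates of $\fd$. The
map $h\mapsto\chi_h$ is finite, so its image is closed, and the lemma follows.
\end{proof}

Let $h$ be a point of $\ft$ over any extension field of $\BC$. Suppose that
the zeros of $\chi_h$ span a $\BQ$-vector space of dimension at least two.
Then the roots $\alpha$ taking a given value on $h$ lie in an affine plane.
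They have length $\sqrt2$ and mutual distances at least $\sqrt2$, so there are
at most six of them. Writing $m_\theta$ for the multiplicity of $\theta$ as a
zero of $\chi_h$, we conclude that
\begin{equation}\label{phi}
\sum_\beta\beta(h)^6=\sum_{\theta\neq 0}\lfloor m_\theta/8\rfloor\,\theta^6 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{e8thm}]
Let $Y=\hat\s_r(X)$ with $r=3$ or $4$. Let $\chi\in\BC[Y][t]$ be the
characteristic polynomial at the generic point of $Y$. By Lemma \ref{d4lem},
$\chi=\chi_h$ for a point $h$ of $\ft$ over the algebraic closure of
$\BC(Y)$. The coordinates of $h$ are integral over $\BC[Y]$. So evaluation at
$T_0$ extends to a homomorphism $\BC[Y][h]\to\BC$. It sends $h$ to some $h_0$
with $\chi_{h_0}=\chi_{T_0}$. By \eqref{eigen}, the zeros of $\chi_{h_0}$ span
a $\BQ$-vector space of dimension two, and hence those of $\chi_h$ span one of
dimension at least two. So \eqref{phi} holds for both $h$ and $h_0$.

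Put $\varphi=\sum_\beta\beta(h)^6$. It is integral over $\BC[Y]$. By
\eqref{phi} it is determined by $\chi$. So it lies in $\BC(Y)$, and it is
$G$-invariant and homogeneous of degree six. Suppose $\varphi\in\BC[Y]$. Since
$G$ is reductive, $\varphi$ is the restriction of an invariant of degree six
on $V$, and \eqref{nosextic} gives $\varphi(T_0)=0$. But \eqref{phi} and
\eqref{eigen} give
$$\varphi(T_0)=\sum_\beta\beta(h_0)^6=6\lfloor 27/8\rfloor=18 .$$
So $\varphi\notin\BC[Y]$, and $Y$ is not normal.

For the second assertion, first let $Y=\hat\s_3(G(3,9))$. Let
$\Psi:\fe_8\to\fe_8$ be the gradient of $\mathrm{tr}(\mathrm{ad}\,T)^8$ with
respect to the Killing form. The vector $\Psi(T_0)$ lies in the center of the
centralizer of $T_0$. This center is a Cartan subalgebra of $\fsl_3$, with
isotropic basis $T_0=\mathrm{diag}(1,\zeta,\zeta^2)$ and
$\bar T_0=\mathrm{diag}(1,\zeta^2,\zeta)$. By \eqref{eigen},
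\begin{gather*}
(\Psi(T_0),T_0)=8\sum m_\theta\theta^8=0,\\
(\Psi(T_0),\bar T_0)=8\sum m_\theta\theta^7\bar\theta=8(162-486)\neq 0 .
\end{gather*}
So $\Psi(T_0)$ is a nonzero multiple of $T_0$. The orbit of $T_0$ under
$\BC^*\times SL_9$ is dense in $Y$. Hence $\Psi(T)=c\,\varphi(T)\,T$ on $Y$,
with $c\neq 0$. In particular the product of $\varphi$ with any linear form is
regular on $Y$.

Now let $X=G(k,m)$ contain $X'=G(3,9)$, with projection $\pi:V\to V'$. The
rational function $\varphi\circ\pi$ on $\hat\s_3(X)$ is regular outside
$Z=\hat\s_3(X)\cap\ker\pi$. It is not regular everywhere, since its
restriction to $Y$ is not. It suffices to show that $Z$ has codimension at
least two, for then $\hat\s_3(X)$ fails Serre's condition $S_2$.

The sum map $s:\hat X^3\to\hat\s_3(X)$ is faithfully flat over a dense
$G$-stable open set. A component of $Z$ of codimension one is not $G$-stable,
because $V$ is irreducible. So it meets this open set, and its preimage
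contains a divisor in $\hat X^3$. The functions $l\circ\pi\circ s$, for
$l\in V'^*$, all vanish on this divisor. But $\BC[\hat X^3]$ is factorial,
being the ring of $SL_k^3$-invariants in a polynomial ring. Two independent
elements of degree one in it have no common factor, a contradiction.
\end{proof}

\end{document}
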